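\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\graph}{graph}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{Discrete harmonic maps and maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

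\begin{abstract}
Lam showed that the Dirichlet energy of an edge-weighted cell decomposition of a closed surface is minimized over the Teichm\"uller space by a weighted Delaunay decomposition. We prove that the same decomposition minimizes the energy over all maximal representations into $SU(n,n)$, in every rank $n$, and that its diagonal copies are the only minimizers. The result holds for all strictly convex edge energies with a critical point at zero. This answers a question of Lam on the uniqueness of the optimal metric, which we show can fail without convexity.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g>1$ with fundamental group $\Gamma$, and fix a hyperbolic metric on it. If we map $S$ to other marked hyperbolic surfaces, no map has smaller Dirichlet energy than the identity. This remains true in higher rank. Replace the hyperbolic plane by the symmetric space $X_n$ of $SU(n,n)$, and the Teichm\"uller space by the space of maximal representations \cite{BIW}. The energy density of an equivariant map bounds the pull-back of the K\"ahler form pointwise, so the least energy is attained by a diagonally embedded copy of the given surface.

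In the discrete theory the source is a cell decomposition $\cT=(V,E,F)$ of $S$ with edge weights $c:E\to\R_{>0}$. A geodesic realization with edge lengths $\ell$ has energy $D_c=\frac12\sum c_{ij}\ell_{ij}^2$. Colin de Verdi\`ere \cite{CdV} studied the minimizer on a fixed surface, called the discrete harmonic map. Kajigaya and Tanaka \cite{KT} proved that its energy has a unique minimum over the Teichm\"uller space. Lam \cite{Lam} identified the optimum: it is a weighted Delaunay decomposition whose dual edges have lengths $\ell^\dagger_{ij}=c_{ij}\ell_{ij}$, and every weighted Delaunay decomposition arises in this way. He noted that optimal realizations are also weighted Delaunay for the energies
\[
D_w=\sum_{ij\in E}w_{ij}(\ell_{ij})
\]
with $w_{ij}$ increasing, and asked whether these energies have a unique minimizer \cite[Section 5]{Lam}.

We extend Lam's theorem to all ranks and answer this question. A \emph{maximal realization} of $\cT$ in $X_n$ is a maximal representation $\rho:\Gamma\to SU(n,n)$ together with a $\rho$-equivariant map $\hat f$ from the vertices of the universal cover to $X_n$. Every realization in a hyperbolic surface has \emph{diagonal copies}, which are maximal realizations with the same edge lengths (Section \ref{sec:real}).

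We call $\cT$ \emph{admissible} if, for all hyperbolic metrics and all positive weights, the discrete harmonic map realizes $\cT$ as a decomposition into strictly convex polygons. Simplicial triangulations are admissible \cite{CdV}, and so are decompositions whose lifted graph is $3$-connected \cite{LL}. The embedding property is also used in \cite{Lam}. Some such hypothesis is needed, since an edge ending at a vertex of degree one always collapses.

\begin{theorem}\label{thm:main}
Let $\cT$ be admissible and $n\geq1$. Suppose each $w_{ij}:[0,\infty)\to\R$ is $C^1$ and unbounded, with $w_{ij}'(0)=0$ and $w'_{ij}>0$ on $(0,\infty)$.
\begin{enumerate}[(a)]
\item The energy $D_w$ attains its minimum over all maximal realizations in $X_n$. Every minimizer is a diagonal copy of a weighted Delaunay decomposition of a hyperbolic surface satisfying
\begin{equation}\label{eq:law}
\ell^\dagger_{ij}=w'_{ij}(\ell_{ij})\qquad\text{for all }ij\in E.
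\end{equation}
\item If every $w_{ij}$ is strictly convex, then exactly one weighted Delaunay decomposition satisfies \eqref{eq:law}, up to isometry preserving the marking. The minimizers are precisely its diagonal copies.
\end{enumerate}
\end{theorem}

Lam's theorem is the case $n=1$, $w_{ij}(x)=\frac12c_{ij}x^2$. In general the competing representations form a space of dimension $(4n^2-1)(2g-2)$ instead of $6g-6$, yet the optimum does not depend on $n$. Without convexity the optimal hyperbolic metric need not be unique (Example \ref{ex:nonconvex}).

Theorem \ref{thm:main} rests on a sharp linear inequality, which does not require admissibility.

\begin{theorem}\label{thm:ineq}
Consider a weighted Delaunay decomposition with edge lengths $\ell$ and dual edge lengths $\ell^\dagger$. The edge lengths $\hat\ell$ of any maximal realization of the same cell decomposition satisfy
\begin{equation}\label{eq:ineq}
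\sum_{ij\in E}\ell^\dagger_{ij}\,\hat\ell_{ij}\ \geq\ \sum_{ij\in E}\ell^\dagger_{ij}\,\ell_{ij}.
\end{equation}
If $\hat\ell_{ij}\leq\ell_{ij}$ for all edges, then the realization is a diagonal copy of the given decomposition.
\end{theorem}

In rank one, the sum on the right of \eqref{eq:ineq} is the total length of a balanced graph, studied by Fillastre and Seppi \cite{FS1} and by Fillastre and Prosanov \cite{FP}. The uniqueness of the optimal metric in \cite{KT,FP} comes from convexity along Weil--Petersson geodesics, which we do not use. In rank two, Collier, Tholozan and Toulisse \cite{CTT} proved that the length spectrum of a maximal representation dominates a Fuchsian one; see also \cite{MV}, and \cite{Gupta} for Hitchin representations. Those results compare translation lengths, whereas \eqref{eq:ineq} concerns graphs with freely moving vertices. We know of no earlier version of Theorem \ref{thm:main} in higher rank.

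To prove \eqref{eq:ineq} we regard a realization as a piecewise constant map $u$ on the dual polyhedral surface in Minkowski space, and bound from below the integral of the trace norm of $\partial u$. In rank one this functional is due to Trapani and Valli \cite{TV}; see \cite{BMS} for a variant and \cite{FS2} for its relation to convex surfaces. We regularize it and show that a minimizer carries a holomorphic differential, which maximality forces to be invertible. A Bochner inequality and an integral formula, modelled on Herglotz's proof of the rigidity of convex surfaces, then give the sharp bound.

\section{Maximal representations and the Teichm\"uller space}

\subsection{The symmetric space}
Let $X_n$ be the set of $n$-dimensional positive subspaces of $\C^{n,n}$. For $\cV\in X_n$, give $\cW=\cV^\perp$ the negative of the Hermitian form. The map $A\mapsto\graph(A/2)$ is a holomorphic chart at $\cV$, and identifies the tangent space with $\Hom(\cV,\cW)$. Write $\av$ for the average over an index $m=1,\dots,n$. If $A$ has singular values $t_m$, put
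\[
\langle A,A'\rangle=\tfrac1n\operatorname{Re}\tr(A^*A'),\qquad
\|A\|_2^2=\av t_m^2,\qquad \|A\|_1=\av t_m .
\]
The norm $\|\cdot\|_2$ defines the symmetric K\"ahler metric, which is complete and nonpositively curved. Its distance is denoted by $d$. Parallel transport preserves singular values.

For unitary $A$, the set $\{\graph(zA):|z|<1\}$ is a totally geodesic complex curve of curvature $-1$, called a \emph{diagonal disk}. We set $d_1(x,y)=\|\exp_x^{-1}y\|_1$. Then $d_1\leq d$, and for $x\neq y$ equality means that $\exp_x^{-1}y$ is a multiple of a unitary map.

\subsection{The Toledo invariant}
Give $S$ a Riemannian metric, and let $u:\tilde S\to X_n$ be smooth and equivariant for $\rho:\Gamma\to SU(n,n)$. With a local unit $(1,0)$-form $\theta$ we write
\[
du=a\,\theta+b\,\bar\theta,\qquad a,b\in\Hom(\cV,\cW),\qquad \|\partial u\|_1:=\|a\|_1 .
\]
The flat bundle of $\rho$ splits as $\cV\oplus\cW$. Its connection is the sum of unitary connections $\nabla$ on $\cV$ and $\cW$ and of the off-diagonal terms $\frac12du$ and $\frac12du^*$. Flatness gives
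\begin{equation}\label{eq:curv}
\ii F_{\cV}=\tfrac12(a^*a-b^*b)\,dA,\qquad \ii F_{\cW}=\tfrac12(bb^*-aa^*)\,dA .
\end{equation}
We give $\cV$ and $\cW$ the holomorphic structures $\nabla^{0,1}$.

The integer $\deg\cV=-\deg\cW$ depends only on $\rho$ and is locally constant in $\rho$. The representation is \emph{maximal} if $\deg\cV=n(g-1)$. By \eqref{eq:curv} this means
\begin{equation}\label{eq:toledo}
\int_S\big(\|a\|_2^2-\|b\|_2^2\big)\,dA=4\pi(g-1).
\end{equation}
For $n=1$ the maximal representations are the lifts to $SU(1,1)$ of the holonomies of hyperbolic metrics on $S$ \cite{Go88}.

\subsection{Realizations}\label{sec:real}
Let $(\tilde V,\tilde E,\tilde F)$ be the lift of $\cT$ to $\tilde S$. A \emph{hyperbolic realization} $(h,f)$ is a marked hyperbolic metric $h$, with holonomy $\rho_h$, and a $\rho_h$-equivariant map $f:\tilde V\to\Hy$. The edge lengths are $\ell_{ij}=d(f_i,f_j)$. Similarly, a maximal realization $(\rho,\hat f)$ has edge lengths $\hat\ell_{ij}=d(\hat f_i,\hat f_j)$.

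We call $(\rho,\hat f)$ a \emph{diagonal copy} of $(h,f)$ if there is a holomorphic isometry $\iota$ from $\Hy$ onto a diagonal disk with
\[
\hat f=\iota\circ f,\qquad \rho(\gamma)\circ\iota=\iota\circ\rho_h(\gamma)\quad\text{for all }\gamma\in\Gamma.
\]
One example is obtained by lifting $\rho_h$ to $SU(1,1)$ and letting it act on $\C^{1,1}\otimes\C^n$.

Hyperbolic realizations with edge lengths at most $L$ form a compact set modulo isometries. Indeed, fix the position of one vertex. A finite generating set of $\Gamma$ moves it a bounded distance, so the holonomies subconverge. The limit is again a hyperbolic holonomy by \cite{Go88}.

\section{Weighted Delaunay decomposition}

\subsection{The dual surface}
We use the hyperboloid model $\Hy\subset\R^{2,1}$, with $\Gamma$ acting linearly through $\rho_h$. The following is \cite[Definition 3.2]{Lam}, phrased in terms of a support function.

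\begin{definition}\label{def:del}
A \emph{weighted Delaunay decomposition} is a hyperbolic realization of $\cT$ as a decomposition into strictly convex polygons, together with an equivariant map $f^\dagger$ from $\tilde F$ to the future time-like vectors, such that each face $\phi$ is exactly the set of $x\in\Hy$ where $-\langle x,f^\dagger_\phi\rangle$ equals
\[
\psi(x):=\min_{\phi'\in\tilde F}\big(-\langle x,f^\dagger_{\phi'}\rangle\big).
\]
The vertex weights are $\delta_i=\psi(f_i)$.
\end{definition}

For an oriented edge $ij$, let $l$ and $r$ be the faces on its left and right. Let $n_{ij}$ be the unit vector orthogonal to $f_i,f_j$ that points to the left. The \emph{dual edge length} $\ell^\dagger_{ij}>0$ is defined by
\begin{equation}\label{eq:dual}
f^\dagger_l-f^\dagger_r=\ell^\dagger_{ij}\,n_{ij}.
\end{equation}
On each face $\Delta\psi=2\psi$. Along an edge, the outer normal derivatives of $\psi$ from the two sides add up to $\ell^\dagger_{ij}$. Hence
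\begin{equation}\label{eq:total}
\sum_{ij\in E}\ell^\dagger_{ij}\ell_{ij}=2\int_S\psi\,dA_h .
\end{equation}

On the open future cone, put
\[
N(y)=\min_{i\in\tilde V}\lambda_i(y),\qquad \lambda_i(y)=-\langle y,f_i\rangle/\delta_i .
\]
Since $\psi$ is linear on the cone over each face,
\begin{equation}\label{eq:polar}
N(y)\geq1\iff -\langle x,y\rangle\geq\psi(x)\quad\text{for all }x\in\Hy .
\end{equation}
The level set $P=\{N=1\}$ is the convex polyhedral surface dual to $f$. Its face $P_i$ with normal $f_i$ is the Euclidean polygon spanned by the $f^\dagger_\phi$ with $\phi\ni i$. The side $*ij=P_i\cap P_j$ has length $\ell^\dagger_{ij}$. Its outer unit normal in the plane of $P_i$, identified with $T_{f_i}\Hy$, is the direction from $f_i$ to $f_j$.

\subsection{Smooth approximation}
By a \emph{smooth convex surface} we mean a smooth, space-like, $\Gamma$-invariant radial graph $\Sigma$ over $\Hy$ whose future unit normal $\nu$ has positive definite derivative $B=d\nu$. We orient $\Sigma$ and $P$ by radial projection, and set
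\[
H=\tfrac12\tr B,\qquad k=\det B,\qquad \delta(y)=-\langle y,\nu(y)\rangle>0 .
\]
The Gauss curvature of $\Sigma$ is $-k$. The Gauss map descends to a covering $\Sigma/\Gamma\to(S,h)$ with Jacobian $k$. This covering is an isomorphism on fundamental groups, so it is a diffeomorphism.

\begin{lemma}\label{lem:smooth}
There are smooth convex surfaces $\Sigma_q$, $q\to\infty$, with
\[
\int_{\Sigma_q/\Gamma}\delta k\,dA\geq\int_S\psi\,dA_h,
\]
whose metrics, transferred radially to $\Hy$, are uniformly equivalent to $h$ and converge almost everywhere to the metric of $P$.
\end{lemma}

\begin{proof}
For $q\geq2$ let $N_q=(\sum_{i\in\tilde V}\lambda_i^{-q})^{-1/q}$. A ball of radius $R$ contains $O(e^R)$ vertices, so the series converges locally uniformly with all derivatives. The function $N_q$ is invariant and homogeneous of degree one, and $dN_q$ is a positive combination of the $\lambda_i$.

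The Hessian of $N_q$ at $y$ in the direction $Y$ is $-(q+1)N_q$ times the variance of $\lambda_i(Y)/\lambda_i(y)$, taken with weights proportional to $\lambda_i(y)^{-q}$. Since the $f_i$ span $\R^{2,1}$, it is negative unless $Y$ is radial. Thus $\Sigma_q=\{N_q=1\}$ is a smooth convex surface. From $N_q\leq N$ and \eqref{eq:polar} we get $\delta\geq\psi\circ\nu$, which gives the integral bound.

The concave functions $N_q$ converge pointwise to $N$, hence locally uniformly. Consequently $dN_q\to dN$ wherever $N$ is differentiable. Moreover, if $x_q\to x$, then $dN_q(x_q)$ subconverges to a convex combination of the finitely many $\lambda_i$ that realize $N(x)$, and this covector is time-like. The metric of $\Sigma_q$ depends continuously on $(N_q,dN_q)$, so both remaining claims follow by cocompactness.
\end{proof}

\section{Minimizers of energy}

We first minimize over hyperbolic realizations. We then prove a smooth form of Theorem \ref{thm:ineq} and transfer it to the dual surface.

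\subsection{Variation over the Teichm\"uller space}
The next statement is essentially Lam's \cite[Sections 4 and 5]{Lam}. We include a proof in which linear algebra replaces the symplectic form.

\begin{proposition}\label{prop:rankone}
Under the hypotheses of Theorem \ref{thm:main}, $D_w$ attains its minimum over hyperbolic realizations. Every minimizer is a weighted Delaunay decomposition satisfying \eqref{eq:law}.
\end{proposition}

\begin{proof}
Existence follows from the compactness in Section \ref{sec:real}. Let $(h,f)$ be a minimizer. Put $c_{ij}=w_{ij}'(\ell_{ij})/\ell_{ij}$ if $\ell_{ij}>0$, and $c_{ij}=1$ otherwise. As $w_{ij}'(0)=0$, the energies $D_w$ and $D_c$ have the same derivative at $f$. So $f$ is discrete harmonic for $c$, and by admissibility it is a decomposition into strictly convex polygons.

Let $\alpha$ be a closed equivariant $1$-cochain with values in $\R^{2,1}$. Write $\alpha_{ij}=s_j-s_i$, so that $s_{\gamma i}=\rho_h(\gamma)s_i+\sigma_\gamma$ for a cocycle $\sigma$. Identify $\R^{2,1}$ with $so(2,1)$ by the cross product. Then $\sigma$ is tangent to a path of hyperbolic holonomies \cite{Go84}, along which we may move the vertices with velocities $s_i\times f_i$. Differentiating $\cosh\ell_{ij}=-\langle f_i,f_j\rangle$ gives $\dot\ell_{ij}=\pm\langle n_{ij},\alpha_{ij}\rangle$, with one sign for all edges.

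Therefore the cochain $w'_{ij}(\ell_{ij})n_{ij}$ is orthogonal to all closed cochains. It must lie in the image of the adjoint of the coboundary operator. In other words, there is an equivariant $f^\dagger:\tilde F\to\R^{2,1}$ satisfying \eqref{eq:dual} with $\ell^\dagger_{ij}=w'_{ij}(\ell_{ij})$.

Define $\psi=-\langle\cdot,f^\dagger_\phi\rangle$ on the cone over each face $\phi$. By \eqref{eq:dual}, this function is continuous and has a strict concave bend across every edge. So it is concave, it is the minimum of its linear pieces, and the faces are its maximal domains of linearity.

Being invariant, $\psi$ has a minimum $\psi_0$ on $\Hy$. The bound $-\langle x,f^\dagger_\phi\rangle\geq\psi_0$ on $\Hy$ puts each $f^\dagger_\phi$ in the closed future cone, so $\psi_0\geq0$. If $\psi_0=0$, then some $f^\dagger_\phi$ vanishes and $\psi\equiv0$, which is impossible. Hence $\psi_0>0$, and the same bound shows that every $f^\dagger_\phi$ is time-like.
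\end{proof}

\subsection{Maps from a smooth convex surface}
In this subsection $\Sigma$ is a fixed smooth convex surface. All integrals are over $\Sigma/\Gamma\cong S$ with respect to its area form.

\begin{proposition}\label{prop:smooth}
If $\rho:\Gamma\to SU(n,n)$ is maximal and $u:\Sigma\to X_n$ is $\rho$-equivariant and Lipschitz, then
\[
\int\|\partial u\|_1\ \geq\ \int\delta k .
\]
\end{proposition}

Let $\mathcal A$ be the set of pairs $(\rho,u)$ with $\rho$ maximal and $u$ a $\rho$-equivariant map of class $W^{1,2}_{\rm loc}$. Let $I$ be the infimum of $\int\|a\|_1$ over $\mathcal A$. For $\eps>0$ consider
\[
\cE_\eps(u)=\int\Big(\tfrac1n\tr\sqrt{\eps^2+a^*a}+\tfrac\eps4\big(\|a\|_2^2+\|b\|_2^2\big)\Big).
\]

\begin{lemma}\label{lem:exist}
The functional $\cE_\eps$ has a smooth minimizer $u_\eps$ in $\mathcal A$. As $\eps\to0$,
\begin{equation}\label{eq:limit}
\int\|a_\eps\|_1\to I,\qquad \eps\int\|a_\eps\|_2^2\to0 .
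\end{equation}
\end{lemma}

\begin{proof}
Up to the factor $\frac1n$, the first term of the integrand is the trace norm of the block column $\binom{\eps\,\mathrm{Id}}{a}$, whose singular values are at least $\eps$. It is therefore smooth and convex in $a$, with bounded Hessian. The second term is $\frac\eps8|du|^2$.

Along a minimizing sequence the Dirichlet energy is bounded. Take a large ball $\Omega\subset\Sigma$ containing a fundamental domain and its images under a finite generating set. By the Poincar\'e inequality, after composing with isometries, $\int_\Omega d(u,o)^2$ is bounded for a fixed $o\in X_n$. By equivariance the generators move $o$ a bounded distance. Along a subsequence, the representations therefore converge to a maximal one, and the maps converge in $L^2_{\rm loc}$ and weakly in $W^{1,2}_{\rm loc}$. The integrand is nonnegative and convex in $du$, so the limit $u$ is a minimizer.

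Let $e(r)$ be the Dirichlet energy of $u$ on a small coordinate disk of radius $r$. Since $X_n$ is nonpositively curved, the geodesic cone over the boundary values has energy at most $Cre'(r)$ for almost every $r$. Minimality gives $e(r)\leq C're'(r)+C'r^2$. Hence $e(r)=O(r^{\alpha})$ for some $\alpha>0$, and $u$ is H\"older continuous by the Dirichlet growth theorem.

In charts, $u$ is now a continuous minimizer of an integral $\int F(x,u,Du)$. The integrand $F(x,u,p)$ is smooth and satisfies, locally uniformly in $(x,u)$,
\begin{gather*}
C^{-1}\leq F_{pp}\leq C,\qquad |F_p|+|F_{px}|+|F_{pu}|\leq C(1+|p|),\\
|F|+|F_u|+|F_{ux}|+|F_{uu}|\leq C(1+|p|^2).
\end{gather*}
By Morrey's theorem, vector-valued minimizers of such integrals in two variables are smooth \cite[\S\S1.10--1.11]{Morrey}.

Finally, $\cE_\eps(u)\to\int\|a\|_1$ for each fixed pair in $\mathcal A$, so $\limsup\cE_\eps(u_\eps)\leq I$. On the other hand, $\cE_\eps(u_\eps)\geq\int\|a_\eps\|_1+\frac\eps4\int\|a_\eps\|_2^2$ and $\int\|a_\eps\|_1\geq I$. This proves \eqref{eq:limit}.
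\end{proof}

Fix $\eps$ and write $u=u_\eps$. At each point choose orthonormal bases $e_m$ of $\cV$ and $e'_m$ of $\cW$ with $ae_m=t_me'_m$ and $0\leq t_1\leq\dots\leq t_n$. Let $b_m$ be the absolute value of the $e'_m$-component of $be_m$. Put
\[
\Phi(t)=\sqrt{\eps^2+t^2}+\frac\eps2t^2,\qquad
\omega(t)=\frac{\Phi'(t)}t=\frac1{\sqrt{\eps^2+t^2}}+\eps,\qquad U=a\,\omega(\sqrt{a^*a}).
\]
Then $\omega$ is positive and decreasing, $U$ is smooth, and $Ue_m=\Phi'(t_m)e'_m$.

By \eqref{eq:toledo}, on smooth maps $\cE_\eps$ differs from $\int\av\Phi(t_m)$ by a constant. So the Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int\langle U,(\nabla\sigma)^{1,0}\rangle=0\qquad\text{for all sections $\sigma$ of }\Hom(\cV,\cW).
\end{equation}
It says that $U\theta$ is a holomorphic map $\cV\to\cW\otimes K$, where $K$ is the canonical bundle. We denote this map by $U$ as well.

The next lemma is where maximality is essential. Its proof is the degree count familiar from the Milnor--Wood inequality for Higgs bundles \cite{BGG}.

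\begin{lemma}\label{lem:invertible}
The map $U$ is invertible at every point.
\end{lemma}

\begin{proof}
Let $r$ be the generic rank of $U$. Let $\mathcal N\subset\cV$ and $\mathcal I\otimes K\subset\cW\otimes K$ be the holomorphic subbundles that agree generically with its kernel and image. Then $a$ vanishes on $\mathcal N$ and $a^*$ vanishes on $\mathcal I^\perp$.

Curvature decreases in holomorphic subbundles and increases in quotients. So \eqref{eq:curv} gives $\deg\mathcal N\leq0$ and $\deg(\cW/\mathcal I)\geq0$. The induced map $\cV/\mathcal N\to\mathcal I\otimes K$ is generically invertible, and therefore
\[
n(g-1)\leq\deg(\cV/\mathcal N)\leq\deg\mathcal I+r(2g-2)\leq-n(g-1)+r(2g-2).
\]
Thus $r=n$. Now $\det U$ is a nonzero holomorphic section of a line bundle of degree zero, so it has no zeros.
\end{proof}

Set $\kappa=\min\sqrt k>0$, which does not depend on $\eps$, and
\[
G(t)=\int_\kappa^t\frac{\Phi''(s)}s\,ds,\qquad \cG=\av G(t_m).
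\]
The function $\cG$ is smooth because $a^*a$ is positive definite.

\begin{lemma}\label{lem:bochner}
At every point, $t_1\geq\kappa$ and
\begin{equation}\label{eq:bochner}
\Delta\cG\leq\av\big[\omega(t_m)(t_m^2-b_m^2-k)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $x_m=\log\Phi'(t_m)$. For $1\leq r\leq n$ put
\[
L_r=x_1+\dots+x_r=-\log\|\wedge^rU^{-1}\|_{\rm op}.
\]
Fix a point $p$. Choose local holomorphic sections $\xi$ of $\wedge^r(\cW\otimes K)$ and $\eta$ of $\wedge^r\cV^*$ whose covariant derivatives vanish at $p$ and whose values there are
\[
\xi(p)=e'_1\theta\wedge\dots\wedge e'_r\theta,\qquad \eta(p)=e_1^*\wedge\dots\wedge e_r^* .
\]
Near $p$, the function
\[
\tilde L_r=\log|\xi|+\log|\eta|-\log\big|\eta\big((\wedge^rU^{-1})\xi\big)\big|
\]
is smooth and satisfies $\tilde L_r\geq L_r$, with equality at $p$. Its last term is harmonic.

For a holomorphic section $\xi$ of a bundle with $\ii F=R\,dA$, the condition $\nabla\xi(p)=0$ gives $\Delta\log|\xi|=-(R\xi,\xi)/|\xi|^2$ at $p$. The bundle $K$ has $R=k$. Together with \eqref{eq:curv}, this yields
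\begin{equation}\label{eq:barrier}
\Delta\tilde L_r(p)=\sum_{m\leq r}\Big(t_m^2-\tfrac12|be_m|^2-\tfrac12|b^*e'_m|^2-k\Big)\leq\sum_{m\leq r}(t_m^2-b_m^2-k).
\end{equation}
If $t_1$ is smallest at $p$, then $\tilde L_1$ has a local minimum at $p$. So $t_1(p)^2\geq k(p)$, which proves the first claim.

Now let $p$ be arbitrary. As a function of $x=\log\Phi'(t)$, $G$ has derivative $\omega(t)$ and is therefore concave. Put $\omega_m=\omega(t_m(p))$ and $\omega_{n+1}=0$, so that $\omega_r-\omega_{r+1}\geq0$. Near $p$,
\[
n\big(\cG-\cG(p)\big)\leq\sum_m\omega_m\big(x_m-x_m(p)\big)\leq\sum_r(\omega_r-\omega_{r+1})\big(\tilde L_r-\tilde L_r(p)\big),
\]
with equality at $p$. Taking Laplacians at $p$ and using \eqref{eq:barrier} gives \eqref{eq:bochner}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $v=y-\delta\nu$ be the tangential part of the position vector of $\Sigma$. Then $\nabla v=\mathrm{Id}-\delta B$ and $\operatorname{div}v=2(1-\delta H)$. Identify the tangent plane with $\C$ by $\theta$ and write $B\zeta=H\zeta+\mu\bar\zeta$, so that $k=H^2-|\mu|^2$.

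We test \eqref{eq:EL} with $\sigma=du(v)$. By the symmetry of $\nabla du$,
\[
(\nabla\sigma)^{1,0}=\nabla_va+(1-\delta H)a-\delta\bar\mu\,b .
\]
Here $\langle U,\nabla_va\rangle$ is the derivative of $\av\Phi(t_m)$ along $v$, and $\langle U,a\rangle=\av t_m\Phi'(t_m)$. Integrating the first term by parts, we obtain
\begin{equation}\label{eq:herglotz}
\int\av\Psi(t_m)=\int\delta\big(H\av\Psi(t_m)-\langle U,\bar\mu b\rangle\big),
\end{equation}
where
\[
\Psi(t)=2\Phi(t)-t\Phi'(t)=\frac{t^2+2\eps^2}{\sqrt{\eps^2+t^2}} .
\]
We have $\omega(t)t^2-\eps t^2\leq\Psi(t)\leq t+2\eps$, and $\langle U,\bar\mu b\rangle\leq|\mu|\av[\omega(t_m)t_mb_m]$. So \eqref{eq:herglotz} implies
\begin{equation}\label{eq:middle}
\int\big(\|a\|_1+2\eps+\eps\delta H\|a\|_2^2\big)\geq\int\delta\av\big[\omega(t_m)(Ht_m^2-|\mu|t_mb_m)\big].
\end{equation}
Since $k=H^2-|\mu|^2$, all real $t,\beta$ satisfy
\[
Ht^2-|\mu|t\beta=\frac H2(t^2-\beta^2-k)+kt+\frac{(H\beta-|\mu|t)^2+k(H-t)^2}{2H}.
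\]
The last term is nonnegative. By Lemma \ref{lem:bochner}, the right side of \eqref{eq:middle} is thus at least
\begin{equation}\label{eq:lower}
\frac12\int\delta H\,\Delta\cG+\int\delta k\av\Phi'(t_m)\ \geq\ \frac12\int\cG\,\Delta(\delta H)+\Phi'(\kappa)\int\delta k .
\end{equation}

Now let $\eps\to0$, so that $\Phi'(\kappa)\to1$. For $t\geq\kappa$,
\[
0\leq G(t)\leq\frac{\Phi'(t)-\Phi'(\kappa)}\kappa\leq\frac{1+\eps t-\Phi'(\kappa)}\kappa .
\]
As $\int\|a_\eps\|_1$ stays bounded, $\cG\to0$ in $L^1$. The function $\delta H$ is smooth and fixed, so the right side of \eqref{eq:lower} tends to $\int\delta k$. The left side of \eqref{eq:middle} tends to $I$ by \eqref{eq:limit}. Hence $I\geq\int\delta k$.
\end{proof}

\subsection{Variation over maximal representations}
We return to the dual surface $P$ of a weighted Delaunay decomposition. For the equality case it is useful to replace each vertex of a realization by an anti-holomorphic map on its dual face.

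\begin{proposition}\label{prop:poly}
Let $\rho$ be maximal. Let $u_i:P_i\to X_n$, $i\in\tilde V$, be a $\rho$-equivariant family of maps, each anti-holomorphic in a neighbourhood of $P_i$ in its plane. Then
\[
\sum_{ij\in E}\int_{*ij}d_1(u_i,u_j)\,ds\ \geq\ \sum_{ij\in E}\ell^\dagger_{ij}\ell_{ij}.
\]
\end{proposition}

\begin{proof}
First let $u:P\to X_n$ be any equivariant Lipschitz map. Transfer it radially to the surfaces $\Sigma_q$ of Lemma \ref{lem:smooth} and apply Proposition \ref{prop:smooth}. Dominated convergence and \eqref{eq:total} give
\begin{equation}\label{eq:lip}
\int_{P/\Gamma}\|\partial u\|_1\,dA\geq\frac12\sum_{ij\in E}\ell^\dagger_{ij}\ell_{ij}.
\end{equation}

We now glue the $u_i$ into such a map. Let $\eta>0$ be small. Remove the disks of radius $C\eta$ about the vertices of $P$, with $C$ fixed so large that the $\eta$-neighbourhoods of the edges become disjoint strips. Outside the disks and strips put $u=u_i$ on $P_i$. There $\partial u=0$.

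On the strip along $*ij$ take Euclidean coordinates $(s,r)$ with $|r|\leq\eta$. Let $r\mapsto u(s,r)$ be the constant speed geodesic from $u_i(s,-\eta)$ to $u_j(s,\eta)$. Then $\partial_su$ is bounded independently of $\eta$, and
\[
\|\partial u\|_1\leq\tfrac12\big(\|\partial_su\|_1+\|\partial_ru\|_1\big)=\frac{d_1\big(u_i(s,-\eta),u_j(s,\eta)\big)}{4\eta}+O(1).
\]
So the strip contributes at most $\frac12\int_{*ij}d_1(u_i,u_j)\,ds+o(1)$ to the left side of \eqref{eq:lip}.

On the boundary of each disk, $u$ is $O(1/\eta)$-Lipschitz and has bounded image. Extend it equivariantly over the disks by geodesic cones. The extension is $O(1/\eta)$-Lipschitz on an area $O(\eta^2)$, so it contributes $O(\eta)$. Letting $\eta\to0$ in \eqref{eq:lip} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Apply Proposition \ref{prop:poly} to the constant maps $u_i=\hat f_i$. Since $d_1\leq d$, we get \eqref{eq:ineq}.

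Suppose $\hat\ell\leq\ell$. Then equality holds throughout, so $d_1(\hat f_i,\hat f_j)=\hat\ell_{ij}=\ell_{ij}>0$ on every edge. In particular, the unit tangent vector at $\hat f_i$ of every edge is a unitary map.

Fix a vertex $i$ and an isometric complex coordinate $\zeta$ on $P_i$ with origin in its interior. List the corners $\zeta_1,\dots,\zeta_D$ counterclockwise, with indices modulo $D$. Let $z_j\in\C$ be the outer unit normal of the side from $\zeta_{j-1}$ to $\zeta_j$. Let $A_j\in T_{\hat f_i}X_n$ be the unit tangent vector of the corresponding edge.

For $Y\in T_{\hat f_i}X_n$, an integer $m\geq0$ and small real $\tau$, replace $u_i$ by the anti-holomorphic map
\[
\zeta\mapsto\graph\big(\tfrac\tau2\,\bar\zeta^{\,m}Y\big).
\]
Extend this change equivariantly to the orbit of $i$. By Proposition \ref{prop:poly}, the sum over all edges of the integrals of the distance $d$ is smallest at $\tau=0$. It is differentiable there because no edge is collapsed. Hence
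\[
\sum_j\int_{\zeta_{j-1}}^{\zeta_j}\langle A_j,\bar\zeta^{\,m}Y\rangle\,ds=0\qquad\text{for all }Y.
\]
On the $j$-th side $d\zeta=\ii z_j\,ds$. Integrating and collecting terms gives
\[
\sum_j\big(\bar z_jA_j-\bar z_{j+1}A_{j+1}\big)\,\zeta_j^{m+1}=0\qquad\text{for all }m\geq0 .
\]
The $\zeta_j$ are distinct and nonzero, so by the Vandermonde determinant every coefficient vanishes. Thus $A_j=z_jA$ for a single unitary map $A$.

Recall that the $z_j$ are the directions of the edges at $f_i$. Let $\iota_i$ be the holomorphic isometry from $\Hy$ onto a diagonal disk with $\iota_i(f_i)=\hat f_i$ and derivative $z\mapsto zA$. It carries each edge at $f_i$ onto the corresponding edge at $\hat f_i$.

For adjacent vertices $i$ and $i'$, the holomorphic maps $\iota_i$ and $\iota_{i'}$ agree on a segment, so they coincide. Hence all $\iota_i$ equal one map $\iota$, and $\hat f=\iota\circ f$. The maps $\rho(\gamma)\circ\iota$ and $\iota\circ\rho_h(\gamma)$ agree on the edges, so they coincide as well.
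\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (b). Proposition \ref{prop:rankone} provides a weighted Delaunay decomposition satisfying \eqref{eq:law}. Let $(h,f)$ be any such decomposition. For every maximal realization, convexity and \eqref{eq:ineq} give
\[
D_w(\hat f)-D_w(f)\geq\sum_{ij\in E}\ell^\dagger_{ij}(\hat\ell_{ij}-\ell_{ij})\geq0 .
\]
If the energies agree, strict convexity forces $\hat\ell=\ell$. By Theorem \ref{thm:ineq}, $(\rho,\hat f)$ is then a diagonal copy of $(h,f)$. Taking $n=1$ shows that $(h,f)$ is unique. By \eqref{eq:dual}, $f^\dagger$ is determined up to adding a $\Gamma$-invariant vector, and such a vector is zero.

For (a) we first prove the following claim.
\begin{quote}
\emph{For every maximal realization $(\rho,\hat f)$ there is a hyperbolic realization with $\ell_{ij}\leq\hat\ell_{ij}$ on all edges.}
\end{quote}
Apply (b) to the strictly convex functions $w^\eta_{ij}(x)=\max(x-\hat\ell_{ij},0)^2+\eta x^2$ with $\eta>0$. Their hyperbolic minimizer has energy at most that of $\hat f$, which is $\eta\sum\hat\ell_{ij}^2$. Its edge lengths are therefore at most $\hat\ell_{ij}+O(\sqrt\eta)$. Letting $\eta\to0$ and using compactness proves the claim.

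Now let $w$ be as in (a). By the claim, the diagonal copies of a hyperbolic minimizer minimize $D_w$ over all maximal realizations. Conversely, let $(\rho,\hat f)$ be any minimizer and take $(h,f)$ as in the claim. The $w_{ij}$ are strictly increasing, so $\ell=\hat\ell$ and $(h,f)$ is a hyperbolic minimizer. By Proposition \ref{prop:rankone} it is a weighted Delaunay decomposition satisfying \eqref{eq:law}. By Theorem \ref{thm:ineq}, $(\rho,\hat f)$ is a diagonal copy of it.
\end{proof}

\section{Variants of Dirichlet energy}

Applying Theorem \ref{thm:main}(b) to $w_{ij}(x)=\int_0^x\chi_{ij}$ shows that any increasing relation between primal and dual lengths can be prescribed.

\begin{corollary}
Let $\cT$ be admissible and let $\chi_{ij}$, $ij\in E$, be increasing homeomorphisms of $[0,\infty)$. Up to isometry preserving the marking, there is exactly one weighted Delaunay decomposition with $\ell^\dagger_{ij}=\chi_{ij}(\ell_{ij})$ for all edges.
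\end{corollary}

This covers the energies $\sum c_{ij}\ell_{ij}^p$ for all $p>1$. It also covers $\sum2c_{ij}\sinh^2(\ell_{ij}/2)$, which is related in \cite[Section 5]{Lam} to the discrete hyperbolic Laplacian. For general increasing functions, however, the answer to Lam's question is negative.

\begin{example}\label{ex:nonconvex}
Let $\cT$ be a simplicial triangulation. Give weight $1$ to the edges of an essential simple cycle and weight $\eta$ to all other edges. The cycle can be made arbitrarily short by changing the metric, so $\min D_c\to0$ as $\eta\to0$. The systole of the optimal metric then tends to zero, and so this metric is not constant in $c$. Changing one weight at a time, we find weights $c^0$ and $c^1$ that differ on a single edge $e$ and have different optimal metrics $h_0\neq h_1$.

For $s=0,1$ put $Q_s(x)=\frac12c^s_ex^2-\min D_{c^s}$, and let $R$ be the energy of the other edges. Then $Q_s(\ell_e)+R\geq0$, with equality only at the optimum for $c^s$. If $x_s$ is the length of $e$ at that optimum, it follows that $Q_s(x_s)<Q_{1-s}(x_s)$.

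The function $\min(Q_0,Q_1)$ has a single corner, strictly between $x_0$ and $x_1$. Raise it in a small neighbourhood of the corner to obtain a smooth function $w_e$ with $w'_e>0$ on $(0,\infty)$. The energy $w_e(\ell_e)+R$ satisfies the hypotheses of Theorem \ref{thm:main}(a). It is nonnegative and vanishes at both optima, so $h_0$ and $h_1$ are both optimal.
\end{example}

The target can be varied too. The Siegel disk of symmetric matrices is a totally geodesic complex submanifold of $X_n$, preserved by $Sp(2n,\R)\subset SU(n,n)$. Maximal representations into $Sp(2n,\R)$ remain maximal in $SU(n,n)$, and every hyperbolic realization has a diagonal copy with values in $Sp(2n,\R)$ and the disk $\{z\,\mathrm{Id}\}$. Theorems \ref{thm:main} and \ref{thm:ineq} therefore hold for $Sp(2n,\R)$ as well. Our proof uses the complex structure of the target, and we do not know whether the analogous statement holds on all Hitchin components of $PSL(n,\R)$.

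\end{document}
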